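\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\bd}{\mathbf D}
\newcommand{\bb}{\mathbf B}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\crr}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Isoperimetry for fractional RDEs]{Isoperimetric inequalities for the law of solutions of rough differential equations driven by fractional Brownian motions}
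\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the law of the solution of a uniformly elliptic differential equation driven by a fractional Brownian motion with Hurst parameter $1/4<H<1/2$. With no condition on the Lie brackets of the vector fields, we show that this law satisfies the Cheeger and Poincar\'e inequalities. More precisely, its isoperimetric profile is at least $v(\log 1/v)^{1-1/(4H)}$, up to a power of $\log\log 1/v$. The exponent $1-1/(4H)$ is optimal. The proof goes through estimates of Li--Yau type for the density, which we derive from invariance under time changes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion (fBm) with Hurst parameter $H$. Its coordinates are independent centered Gaussian processes, and their increments over $[s,t]$ have variance $|t-s|^{2H}$. For $H>\frac14$, rough path theory gives a meaning to the equation in $\R^n$
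\begin{equation}\label{eq:sde}
X_t=x+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s .
\end{equation}
This article is about the functional inequalities satisfied by the law $\mu_t$ of $X_t$, under the following standard assumption.

\begin{hypothesis}\label{hyp}
The vector fields $V_0,\dots,V_d$ are bounded together with all their derivatives. The $n\times d$ matrix $V=(V_1,\dots,V_d)$ satisfies $VV^T\ge\lambda\,\mathrm{Id}$ on $\R^n$ for some $\lambda>0$.
\end{hypothesis}

For $H=\frac12$, semigroup methods show that $\mu_t$ satisfies the Poincar\'e, log-Sobolev and Gaussian isoperimetric inequalities \cite{BL}. For $H>\frac12$, Baudoin, Ouyang and Tindel \cite{BOT} obtained the first two under an antisymmetry condition on the brackets $[V_i,V_j]$, which makes the Malliavin derivative of $X_t$ bounded; see also \cite{BO}. They left the rough case $H<\frac12$ open. There, even with antisymmetry, their argument only controls the entropy by an $L^{2p}$ norm of the gradient with $p>1$.

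Much has been learned since about the size of $\mu_t$ when $\frac14<H<\frac12$. It has a smooth positive density, with a Weibull upper bound of exponent $1+2H$ \cite{CLL,CHLT,BNOT} and sharp lower bounds near the diagonal \cite{GOT}. Boedihardjo and Geng \cite{BG} and Boedihardjo, Geng and Wang \cite{BGW} proved that the exponent $1+2H$ cannot be improved. By Herbst's argument, the log-Sobolev inequality is therefore false in general. Transportation inequalities for equations of this kind are studied in \cite{Sa,Ri,GJ}. None of these results gives a spectral gap, and to our knowledge the Poincar\'e inequality for general elliptic systems was open for every $H\in(\frac14,\frac12)$.

We prove it, and we identify what replaces Gaussian isoperimetry. For a Borel set $E$ with $h$-neighborhood $E^h$, write $\mu^+(E)=\liminf_{h\downarrow0}h^{-1}\mu(E^h\setminus E)$.

\begin{theorem}\label{thm:iso}
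Fix $H\in(\frac14,\frac12)$ and assume Hypothesis \ref{hyp}. There are constants $c,A>0$ such that, for all $x\in\R^n$, $t\in(0,1]$ and all Borel sets $E$ with $v=\min(\mu_t(E),1-\mu_t(E))>0$,
\begin{equation}\label{eq:iso}
\mu_t^+(E)\ge \frac{c}{t^{H}}\;v\;\frac{(\log (1/v))^{1-\frac1{4H}}}{(\log\log(9/v))^{A}} .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, every Lipschitz function $f$ satisfies the Poincar\'e inequality
\[
\mathrm{Var}\,f(X_t)\le C\,t^{2H}\,\EE|\nabla f(X_t)|^2 .
\]
If moreover $\int f^2d\mu_t=1$, then for all $0<\theta<2-\frac1{2H}$,
\begin{equation}\label{eq:fsob}
\int f^2\log^\theta(e+f^2)\,d\mu_t\le C_\theta+C_\theta\, t^{2H}\int|\nabla f|^2d\mu_t .
\end{equation}
The constants do not depend on $x$ or on $t\in(0,1]$.
\end{corollary}

The exponent $1-\frac1{4H}$ takes the Gaussian value $\frac12$ at $H=\frac12$. It vanishes at $H=\frac14$, where the canonical rough path over $B$ ceases to exist. It is strictly smaller than the exponent $\frac{2H}{1+2H}$ suggested by the Weibull tails. It is nevertheless the right one, as shown by the equation behind Bougerol's identity \cite{Bo}.

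\begin{theorem}\label{thm:sharp}
Fix $H\in(\frac14,\frac12)$ and consider the uniformly elliptic equation on $\R$
\begin{equation}\label{eq:boug}
dX_t=-\tanh(X_t)\,dB^1_t+\frac{dB^2_t}{\cosh (X_t)},\qquad X_0=-R .
\end{equation}
There is $A'>0$ such that, for all large $R$, some half-line $E$ satisfies
\[
v=\mu_1(E)=e^{-R^2/2+O(R\log R)},\qquad
\mu_1^+(E)\le v\,(\log(1/v))^{1-\frac1{4H}}(\log\log(1/v))^{A'} .
\]
Moreover, for $\theta>2-\frac1{2H}$, inequality \eqref{eq:fsob} does not hold with a constant independent of $R$.
\end{theorem}

Optimality is thus meant among inequalities which are uniform in the starting point. We do not know whether the iterated logarithm in \eqref{eq:iso} can be removed.

Theorem \ref{thm:iso} comes from pointwise estimates for the density $p_t$ of $\mu_t$. They are non-Markovian counterparts of the estimates of Li and Yau \cite{LY}.

\begin{theorem}\label{thm:LY}
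Fix $H\in(\frac14,\frac12)$ and assume Hypothesis \ref{hyp}. There is a vector field $j_t$ with $\partial_tp_t+\mathrm{div}\,j_t=0$, and there are positive constants $c,C,C_0,A$, such that for all $t\in(0,1]$ and $x,y\in\R^n$ the number $L=\log(C_0t^{-nH}/p_t(y))$ is at least $3$ and
\begin{gather}
c\,L(\log L)^{-A}-C\le t\,\partial_t\log p_t(y)\le C\,L(\log L)^A,\label{eq:LYt}\\
t^H|\nabla\log p_t(y)|\le C\,L^{\frac12}(\log L)^A,\qquad
t^{1-H}|j_t(y)|\le C\,L^{\frac1{4H}}(\log L)^A\,p_t(y).\label{eq:LYx}
\end{gather}
\end{theorem}

Let us describe the strategy. By \eqref{eq:LYt}, a set on which the density is of order $e^{-L}$ gains mass at relative rate $L$. By \eqref{eq:LYx}, mass crosses its boundary at speed at most $L^{1/(4H)}$. The ratio of boundary measure to measure is therefore at least $L^{1-1/(4H)}$. This last step follows the method of Lyapunov functions and $U$-bounds \cite{BBCG,HZ,IKZ}.

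The work lies in Theorem \ref{thm:LY}. Once $X_1$ is conditioned to be near an unlikely point, the available bounds on the Jacobian of the flow are exponentially large, and the usual Malliavin weights are of no use. We integrate by parts only on short time intervals, where the Jacobian is bounded. This produces a local momentum at each time. The key step is to bound the momentum at the terminal time by the total energy. For this we use the invariance of \eqref{eq:sde} under time changes, as one uses inner variations in a Pohozaev identity. A time change with speed close to $(1-s)^{-2H}$ turns out to give a quadratic form with a positive kernel (Proposition \ref{prop:key}).

Section \ref{sec:prelim} collects the tools and Section \ref{sec:ibp} develops the local integration by parts. Theorems \ref{thm:LY}, \ref{thm:iso} and \ref{thm:sharp} are proved in Sections \ref{sec:LY}, \ref{sec:iso} and \ref{sec:sharp} respectively.

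\smallskip
\noindent\textbf{Notations:} From now on $\frac14<H<\frac12$. The constants $c,C$ depend only on $H,n,d,\lambda$ and on bounds for the $C^k_b$ norms of the vector fields. The process $s\mapsto t^{-H}(X_{ts}-x)$ solves \eqref{eq:sde} for another fBm, with vector fields $t^{1-H}V_0(x+t^H\cdot)$ and $V_i(x+t^H\cdot)$. These satisfy Hypothesis \ref{hyp} uniformly in $x$ and $t\le2$. Hence we only treat $t=1$, and write $\mu,p,j$. We denote by $|I|$ the length of an interval $I$, by $I_-,I_+$ its halves, and by $h_I$ the increment of a path $h$ over $I$. Intervals with disjoint interiors are called disjoint.

\section{Stochastic calculus in the rough case}\label{sec:prelim}

\subsection{The Cameron--Martin space}

We let $B$ be indexed by $\R$, and refer to \cite{Nu} for Malliavin calculus. Set
\[
[h]_I^2=\iint_{I^2}\frac{|h_t-h_s|^2}{|t-s|^{2+2H}}\,ds\,dt,\qquad |h|_I=|I|^H[h]_I .
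\]
By the spectral representation of $B$, the Cameron--Martin space $\ch$ consists of the paths, modulo constants, with $\|h\|=c\,[h]_\R<\infty$. If $\dot h$ is bounded with compact support, then
\begin{equation}\label{eq:riesz}
\|h\|^2=c\iint\dot h_s\cdot\dot h_t\,|t-s|^{-2H}ds\,dt .
\end{equation}
The embedding theorem of \cite{FV06} states that $\|h\|_{q\text{-var};I}\le C|h|_I$ for $1/q=H+\frac12$. We write $B(h)$ for the Wiener integral, $\bd$ for the $\ch$-valued Malliavin derivative, $\bd_h$ for the derivative along $h$, and $\cn=\bd^*\bd$ for the number operator.

Let $e_I$ be the scalar path with derivative $\mathbf 1_I/|I|$, and let $\psi_I=e_{I_-}-e_{I_+}$ be the tent function over $I$. Both have norm of order $|I|^{-H}$. Integrating them against each coordinate of $B$, we obtain the $\R^d$-valued variables
\[
\pi_I=B(e_I),\qquad \beta_I=B(\psi_I).
\]
For disjoint intervals of length $r$, interpolation between $L^2$ and $W^{1,2}$ gives
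\begin{equation}\label{eq:bessel}
\Big\|\sum a_I\psi_I\Big\|^2\le Cr^{-2H}\sum|a_I|^2 .
\end{equation}
We equip the intervals $J=[s,s+r]\subset\R$ with the measure $dJ=c\,r^{2H-2}ds\,dr$. For the right $c$, Plancherel's theorem gives Calder\'on's formula $\|h\|^2=\int|\langle h,\psi_J\rangle|^2dJ$. Consequently
\begin{equation}\label{eq:cald}
\Big\|\int a_J\psi_J\,dJ\Big\|^2\le\int|a_J|^2dJ,\qquad B_I=\int\beta_J\,(\psi_J)_I\,dJ .
\end{equation}

\subsection{A smooth rough path norm}

Let $\bb^1,\bb^2,\bb^3$ be the iterated integrals of $B$ \cite[Chapter 15]{FV}. As in \cite{AM}, we localize by means of a Besov norm. Fix $\ga\in(\frac14,H)$ and a multiple $m$ of $6$ with $\ga-\frac1m>\frac14$ and $H-\ga\ge\frac2m$. For $|I|=r$, define $b_I\ge r^H$ by
\[
b_I^{2m}=r^{2mH}+r^{2m\ga-2}\sum_{k=1}^3\iint_{s<t\text{ in }I}\frac{|\bb^k_{st}|^{2m/k}}{(t-s)^{2m\ga}}\,ds\,dt .
\]
This quantity increases with $I$, and the law of $r^{-H}b_I$ does not depend on $I$. The Besov--H\"older embedding \cite[Appendix A]{FV} gives
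\begin{equation}\label{eq:holder}
|\bb^k_{st}|\le C\,b_I^k\,((t-s)/r)^{k(\ga-1/m)},\qquad [s,t]\subset I.
\end{equation}
Call $\mathcal D_\rho$ the family of intervals of length $\rho$ with endpoints in $\frac\rho2\mathbb Z$. If $I$ is a union of such intervals and $|I|\le6\rho$, then
\begin{equation}\label{eq:cover}
b_I\le C_1\max\{b_J:\ J\in\mathcal D_\rho,\ J\subset I\}.
\end{equation}
Indeed, pairs with $t-s\le\rho/2$ lie in one $J$, and the others are handled by \eqref{eq:holder} and Chen's relation.

\begin{lemma}\label{lem:b}
For $l\ge1$ and $h_1,\dots,h_l\in\ch$,
\[
|\bd_{h_1}\cdots\bd_{h_l}b_I|\le C_l\,b_I^{1-l}\prod_i|h_i|_I,
\qquad\text{and}\qquad \cn b_I\ge b_I-Cr^{2H}/b_I .
\]
In particular $\|\bd b_I\|\le Cr^H$, and $r^{-H}b_I$ has Gaussian tails.
\end{lemma}

\begin{proof}
Put $\sigma=(t-s)/r$. Young's estimate for translated rough paths \cite[Chapter 9]{FV} and \eqref{eq:holder} bound $|\bd_{h_1}\cdots\bd_{h_l}\bb^k_{st}|$, for $1\le l\le k$, by
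\[
Cb_I^{k-l}\sigma^{(k-l)(\ga-1/m)+lH}\prod_i|h_i|_I\le Cb_I^{k-l}\sigma^{k\ga}\prod_i|h_i|_I .
\]
The first claim follows from the chain rule and H\"older's inequality.

Next, $\cn\bb^1=\bb^1$ and $\cn\bb^2=2\bb^2-2\EE\bb^2$. Also $3\bb^3_{st}-\cn\bb^3_{st}$ is twice the first chaos component of $\bb^3_{st}$. The entries of this component are integrals over $[s,t]$, against $dB_v$, of linear combinations of $(v-s)^{2H}$, $(t-v)^{2H}$ and $(t-s)^{2H}$. It is thus bounded by $C(t-s)^{2H}\sup_{v\in[s,t]}|B_v-B_s|$. In all cases
\[
|\cn\bb^k_{st}-k\bb^k_{st}|\le Cr^{2H}b_I^{k-2}\sigma^{k\ga}.
\]
The chain rule for $\cn$ and H\"older's inequality now give $\cn(b_I^{2m})\ge2m\,b_I^{2m}-Cr^{2H}b_I^{2m-2}$. We conclude by concavity of the $2m$-th root.
\end{proof}

\subsection{The flow and its derivatives}\label{sec:flow}

Let $\Phi_{st}$ be the flow of \eqref{eq:sde}. We use the following known facts.

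\smallskip\noindent
(F1) The spatial derivatives of $\Phi_{st}$ at $X_s$ and the inverse Jacobian have moments of all orders. The variables $X_s$ and $\nabla\Phi_{s1}(X_s)$ are bounded in every $\mathbb D^{k,q}$, and the inverse Malliavin matrix of $X_1$ has moments of all orders \cite{CLL,CHLT,In,BNOT}. In particular all derivatives of $p$ are bounded. Moreover $0<p(y)\le C\exp(-c|y-x|^{1+2H})$ by \cite{BNOT}, whose controllability condition for positivity follows from ellipticity.

\smallskip\noindent
(F2) On $\{b_I\le1\}$ and for $[s,t]\subset I$, the derivatives of $\Phi_{st}^{\pm1}$ of any positive order, in space and along paths with $|h|_I\le1$, are bounded. The usual Taylor estimates hold, with $b_I$ as the size of the driver \cite[Chapters 10 and 11]{FV}. The drift counts as a second order term, since $|I|\le b_I^2$.

\smallskip
Let $f\in C_b^\infty$, $F=f(X_1)$ and $g_s=f\circ\Phi_{s1}$. For $C_b^\infty$ vector fields $U,W$, let $W_{st}$ be the pullback of $W$ by $\Phi_{st}$, and set for $s\le t$
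\[
\bd^W_sF=(Wg_s)(X_s),\qquad \bd_s^U\bd_t^WF=(UW_{st}\,g_s)(X_s).
\]
For $s>t$ we put $\bd_s^U\bd_t^WF=\bd_t^W\bd_s^UF$. We abbreviate $\bd^{V_i}_s$ to $\bd^i_s$. These are the kernels of the Malliavin derivatives: $\bd_hF=\sum_i\int_0^1\bd_s^iF\,dh^i_s$, and likewise at second order. Here and below, sums over $i$ run from $1$ to $d$. Our main objects are
\[
\Gamma(s,t)=\sum_i\EE[\bd^i_s\bd^i_tF],\qquad \Delta(s,t)=\Gamma(s,s)+\Gamma(t,t)-2\Gamma(s,t).
\]

Take $J=[s,t]$ and let $Z_i=(V_i)_{st}-V_i=\sum_kB^k_J[V_k,V_i]+Z_i'$. For two vector fields $P$ and $P'=P+Z$ we have $P'P'+PP-2PP'=ZZ-[P,Z]$. Hence, with all functions evaluated at $X_s$ and $W_k=\sum_i[V_i,[V_i,V_k]]$,
\begin{align}
\bd^i_tF-\bd^i_sF&=\nabla g_s\cdot Z_i=\sum_kB_J^k\,\bd_s^{[V_k,V_i]}F+\nabla g_s\cdot Z_i',\label{eq:exp1}\\
\Delta(s,t)&=\EE\Big[\sum_i\nabla^2g_s(Z_i,Z_i)+\sum_kB^k_J\,\bd_s^{W_k}F+\nabla g_s\cdot Z_0'\Big],\label{eq:exp2}
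\end{align}
where $Z_0'=\sum_i((Z_i\cdot\nabla)Z_i-[V_i,Z_i'])$. By (F2), on $\{b_J\le1\}$ we have in every $C^k_b$ norm
\begin{equation}\label{eq:Z}
\begin{gathered}
|Z_i|\le Cb_J,\qquad|\bd_hZ_i|\le C|h|_J,\qquad|\bd_h^2Z_i|\le C|h|_J^2,\\
|Z'_i|\le Cb_J^2,\qquad|\bd_hZ'_i|\le Cb_J|h|_J ,
\end{gathered}
\end{equation}
the second line including $i=0$. For the middle terms in \eqref{eq:exp1} and \eqref{eq:exp2}, we integrate $B_J^k$ by parts and compute $\partial_v\EE[B^k_vB^k_J]$. With $r=t-s$, this gives
\begin{equation}\label{eq:mid}
\big|\EE[B_J^k\,\bd^W_sF]\big|\le C\int_0^1\big|\EE[\bd_v^k\bd_s^WF]\big|\,\big(\varpi_r(|v-s|)+\varpi_r(|v-t|)\big)\,dv ,
\end{equation}
where $\varpi_r(\rho)=\min(\rho^{2H-1},r\rho^{2H-2})$ is decreasing, with integral $Cr^{2H}$. The event $\{b_J>1\}$ has probability $O(r^k)$ for all $k$. Hence (F1) yields the crude bounds
\begin{equation}\label{eq:soft}
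|\Delta(s,t)|+\big|\EE[\bd_t^iF-\bd_s^iF]\big|\le C\|f\|_{C^2_b}|t-s|^{2\ga}.
\end{equation}
Note that $2\ga>\frac12>1-2H$.

\subsection{Two formulas for the time derivative}

Set $a_H=H(1-2H)$ and
\[
\mathcal J_i(f)=H\,\EE[\bd_1^iF]+a_H\int_0^1\EE[\bd^i_1F-\bd^i_sF]\,(1-s)^{2H-2}ds .
\]
For a weight $w$ on $[0,1]$, let $\bar w_{st}$ be its average over $[s,t]$, and put
\begin{align*}
\ck(s,t)&=(t-s)^{2H-2}\big(w(s)+w(t)-(2-2H)\bar w_{st}\big),\\
\mathcal U(s)&=s^{2H-1}\big(w(s)-(1-2H)\bar w_{0s}\big)+(1-s)^{2H-1}\big(w(s)-(1-2H)\bar w_{s1}\big).
\end{align*}

\begin{proposition}\label{prop:ward}
The function $u(t)=\EE f(X_t)$ is $C^1$ for $t>0$, and
\begin{equation}\label{eq:flux}
u'(1)=\EE[V_0f(X_1)]+\sum_i\mathcal J_i(V_if).
\end{equation}
If $w$ is smooth, or if $w(s)=(1-s)^{-\alpha}$ with $0<\alpha<2H$, then
\begin{equation}\label{eq:ward}
\bar w_{01}\,u'(1)=\frac{a_H}2\iint_{0<s<t<1}\ck\,\Delta+\frac H2\int_0^1\mathcal U(s)\,\Gamma(s,s)\,ds+\int_0^1w(s)\,\EE[\bd_s^0F]\,ds .
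\end{equation}
\end{proposition}

\begin{proof}
First replace $B$ by its convolution with a smooth compactly supported mollifier at scale $\ep$. Its derivative is stationary, with an even covariance $c_\ep$ of integral zero. We have $|c_\ep(r)|+|rc_\ep'(r)|\le C|r|^{2H-2}$, and $c_\ep\to-a_H|r|^{2H-2}$ in $C^1_{\rm loc}(\R\setminus\{0\})$.

Let $Y_s=\bd^0_sF+\sum_i\dot B^i_s\,\bd^i_sF$, so that $u'(1)=\EE Y_1$. Gaussian integration by parts gives
\[
u'(1)=\EE[V_0f(X_1)]+\sum_i\int_0^1\EE\big[\bd_s^i\big(V_if(X_1)\big)\big]\,c_\ep(1-s)\,ds .
\]
We add and subtract the value of the expectation at $s=1$, and note that $\int_0^1c_\ep\to H$. This is the mollified form of \eqref{eq:flux}.

The bracket of $V_0+\sum_i\dot B_s^iV_i$ with itself vanishes, so $\dot Y_s=\sum_i\ddot B^i_s\,\bd^i_sF$. This is the infinitesimal form of invariance under time changes. For smooth $w$ let $\phi(s)=\int_0^sw$. Take expectations in $\phi(1)Y_1=\int_0^1(wY+\phi\dot Y)$, integrate by parts and symmetrize:
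\[
\phi(1)u'(1)=\int_0^1w(s)\,\EE[\bd^0_sF]\,ds+\frac12\iint_{[0,1]^2}\Gamma\,k_\ep ,
\]
where $k_\ep(s,t)=(w(s)+w(t))c_\ep(t-s)+(\phi(t)-\phi(s))c_\ep'(t-s)$. Substitute $2\Gamma(s,t)=\Gamma(s,s)+\Gamma(t,t)-\Delta(s,t)$. We have $k_\ep\to-a_H\ck$ for $s<t$, and
\[
\int_0^1k_\ep(s,t)\,dt=-w(s)\Big(\int_s^\infty c_\ep+\int_{1-s}^\infty c_\ep\Big)+\phi(s)c_\ep(s)+(\phi(1)-\phi(s))c_\ep(1-s),
\]
which tends to $H\,\mathcal U(s)$.

It remains to let $\ep\to0$. The mollified rough paths converge to $\bb$ in $\ga$-H\"older norm, in every $L^q$ \cite[Chapter 15]{FV}. Their Cameron--Martin paths are mollifications of those of $B$, so the moment bounds of \cite{CLL} are uniform in $\ep$. Hence so is \eqref{eq:soft}, and dominated convergence applies. The same argument works at any terminal time, with a limit which is continuous in that time. So $u$ is $C^1$ and both formulas hold. Finally, $(1-s)^{-\alpha}$ is reached from $(1+\ep-s)^{-\alpha}$ by \eqref{eq:soft} and dominated convergence.
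\end{proof}

By (F1), $\EE[\bd^i_sF]=\int f\varrho^i_s$ for functions $\varrho^i_s$ bounded in every $C_b^k$. By \eqref{eq:soft}, $\varrho_1^i-\varrho_s^i$ is $O((1-s)^{2\ga})$ in the dual of $C^2_b$. Convolving with a kernel having many vanishing moments, we see that its $C_b^2$ norm is at most $C_k(\sigma^{-n-4}(1-s)^{2\ga}+\sigma^k)$ for all $\sigma\le1$ and $k$. This norm is therefore $O((1-s)^{1/2})$. Thus $\mathcal J_i(f)=\int fq_i$ with $q_i$ bounded in $C_b^2$, and \eqref{eq:flux} reads
\begin{equation}\label{eq:j}
\partial_tp=-\mathrm{div}\,j,\qquad j=pV_0+\sum_iq_iV_i .
\end{equation}
In particular $p$, $\nabla p$, $\partial_tp$ and $q_i$ are bounded in $C^1_b$.

\section{Integration by parts on short intervals}\label{sec:ibp}

\subsection{The tilted measure}

In this section and the next, $1\le\La_0\le\La$ are parameters, $\La$ is larger than a fixed constant, and $f\in C_b^\infty$ satisfies
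\begin{equation}\label{eq:f}
f\ge0,\qquad\EE F=1,\qquad\|f\|_{C_b^2}\le e^{\La_0}.
\end{equation}
We put $d\QQ=F\,d\PP$. The notation $a\preceq b$ means $a\le C(\log\La)^Cb$.

Since $\QQ\le e^{\La_0}\PP$, Gaussian concentration gives
\begin{equation}\label{eq:conc}
\|\bd Y\|\le1\quad\Longrightarrow\quad\|Y-\EE Y\|_{L^q(\QQ)}\le C_q\sqrt{\La_0}.
\end{equation}
For $|I|=r\le1$ define
\[
\bar b_I=(b_I^2+r^{4H}|\beta_I|^2)^{1/2},\qquad z_I=(r^{-H}\bar b_I-K_r)_+,\qquad \bar z_I=\|z_I\|_{L^2(\QQ)},
\]
where $K_r=C\sqrt{\log(e/r)}\ge1$ is such that $\EE z_I^2\le r$. For disjoint intervals of length $r$ in $[0,1]$, Lemma \ref{lem:b} and \eqref{eq:bessel} show that $(\sum z_I^2)^{1/2}$ has a bounded Malliavin derivative. Its mean is at most $1$. Hence
\begin{equation}\label{eq:z}
\Big\|\sum z_I^2\Big\|_{L^2(\QQ)}\le C\La_0,\qquad
\Big\|\int_0^{1-r}z_{[s,s+r]}^2\,ds\Big\|_{L^2(\QQ)}\le Cr\La_0,
\end{equation}
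the second bound by averaging the first over translations.

Let $I=[t_0,t_1]\subset[0,1]$, and let $\partial_i$ be the derivative along $e_I$ in the $i$-th coordinate. By (F2), the matrix $\mathbf A=(\partial_iX_{t_1})_{i\le d}$ equals $V(X_{t_0})+O(b_I)$. Fix $\delta\in(0,\frac12)$ such that $\mathbf A\mathbf A^T\ge\lambda/2$ on $\{b_I\le2\delta\}$. On this event put $\hat\xi=\mathbf A^T(\mathbf A\mathbf A^T)^{-1}\xi$ for $\xi\in\R^n$. Fix smooth functions $\chi,\bar\chi\ge0$ with $\chi^2+\bar\chi^2=1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Set $\chi_I=\chi(b_I/\delta)$.

We also fix a dyadic length $\ell$, with $\ell^{-2H}$ comparable to $\La$, such that
\begin{equation}\label{eq:ell}
\PP(b_I>\delta/C_1)\le e^{-10\La}\qquad\text{for }|I|\le4\ell .
\end{equation}
Here $C_1\ge1$ is the constant of \eqref{eq:cover}. By \eqref{eq:f}, (F1) and H\"older's inequality, inserting $\chi_I$ in our expectations for such $I$ causes errors with a prefactor $e^{-\La}$. Note also that $\|\pi_I\|_{L^q(\QQ)}\le C_q\La$ for $|I|\ge\ell$, by \eqref{eq:conc}.

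\begin{lemma}\label{lem:ibp}
Let $I=[t_0,t_1]$ and $g=g_{t_1}$. Let $\xi$ be a random vector, smooth along $e_I$ and vanishing outside $\{b_I\le2\delta\}$. Suppose that $|\xi|\le Y_0\le Y_1$ and $|\partial\xi|\le Y_1$, where $Y_1$ has moments of all orders. Then, with the derivatives of $g$ taken at $X_{t_1}$,
\begin{equation}\label{eq:ibp1}
\EE[\nabla g\cdot\xi]=\EE\Big[F\Big(\pi_I\cdot\hat\xi-\sum_i\partial_i\hat\xi^i\Big)\Big]=\EQ[\pi_I\cdot\hat\xi]+O(\EQ Y_1).
\end{equation}
If also $|\xi||\partial^2\xi|\le Y_1^2$, then
\begin{equation}\label{eq:ibp2}
\EE[\nabla^2g(\xi,\xi)]=\EQ[(\pi_I\cdot\hat\xi)^2]+O\big(\EQ\big[|\pi_I|Y_0Y_1+|I|^{-2H}Y_0^2+Y_1^2\big]\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ does not depend on the increments of $B$ in $I$. Therefore $\nabla g\cdot\xi=\hat\xi\cdot\partial F$ and
\[
\nabla^2g(\xi,\xi)=\sum_{i,k}\hat\xi^i\hat\xi^k\big(\partial_i\partial_kF-\nabla g\cdot\partial_i\partial_kX_{t_1}\big).
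\]
The adjoint of $\partial_i$ is $\pi_I^i-\partial_i$, and $|\partial\pi_I|\le C|I|^{-2H}$. The derivatives of $\mathbf A$ are bounded by (F2). Both formulas follow.
\end{proof}

\subsection{The local momentum}

Let $I(s)$ be a dyadic interval of length $\ell$ in $[0,1]$ containing $s$, and $t_1$ its right endpoint. Put $\Pi_s^W=\chi_{I(s)}\,\pi_{I(s)}\cdot\hat\xi$, where $\xi=\nabla\Phi_{st_1}(X_s)W(X_s)$. Then $|\Pi^W_s|\le C|\pi_{I(s)}|$.

\begin{lemma}\label{lem:two}
We have $\EE[\bd_s^U\bd_t^WF]=\EQ[\Pi_s^U\Pi_t^W]+O(\La)$. Consequently
\[
\Gamma(s,s)\ge-C\La,\qquad\Delta\ge-C\La,\qquad|\Gamma|\le C\La^2,\qquad\int_0^1\Gamma(s,s)\,ds\le C\La .
\]
\end{lemma}

\begin{proof}
Insert $\chi_{I(s)}\chi_{I(t)}$. If $I(s)=I(t)$, apply \eqref{eq:ibp1} and the polarization of \eqref{eq:ibp2}, with $Y_0=Y_1=C$. Suppose now that $I(s)$ precedes $I(t)$. The first equality of \eqref{eq:ibp1} on $I(s)$ also holds with $\bd_t^WF$ in place of $F$, and produces a factor $\Pi_s^U+O(1)$. Along $e_{I(t)}$ this factor varies only through $\pi_{I(s)}$, so its derivative is $O(\ell^{-2H})$. A second application of \eqref{eq:ibp1}, on $I(t)$, gives the formula.

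The first three bounds follow. For the last one, \eqref{eq:riesz} shows that $(\int_0^1|\pi_{I(s)}|^2ds)^{1/2}$ has a bounded Malliavin derivative. Its mean is at most $C\ell^{-H}$, and we apply \eqref{eq:conc}.
\end{proof}

Choose $C$ such that $\fg(s)=\Gamma(s,s)+C\La$ is at least $\La$, and define the local momentum $M$ by
\[
M(s)^2=\int_0^1\frac{\fg(v)}{|v-s|+\ell}\,dv .
\]
Then $M^2\ge c\La$, and $M(t)\le CM(s)$ for $|t-s|\le4\ell$. Integrating the kernel in $s$, we find for $s\in I\subset[0,1]$ and $0\le\alpha\le1-1/\log\La$ that
\begin{equation}\label{eq:M1}
\frac1{|I|}\int_IM^2\preceq M(s)^2,\qquad\int_0^1(1-v)^{-\alpha}M(v)^2dv\preceq\int_0^1(1-v)^{-\alpha}\fg(v)\,dv .
\end{equation}
In particular $\int_0^1M^2\preceq\La$. Next, $\EQ|\pi_I|^2-d\|e_I\|^2$ is the average of $\Gamma$ over $I^2$. Since $\Delta\ge-C\La$, this gives
\begin{equation}\label{eq:M2}
\|\pi_I\|_{L^2(\QQ)}\le CM(s)\qquad\text{for }s\in I\subset[0,1],\ |I|\ge\ell .
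\end{equation}
Hence $|\EE[\bd^U_s\bd^W_tF]|\le CM(s)M(t)$. By \eqref{eq:mid} and \eqref{eq:M1},
\begin{equation}\label{eq:M3}
\big|\EE[B^k_J\,\bd_s^WF]\big|\preceq r^{2H}M(s)^2\qquad\text{for }J=[s,s+r],\ r\le\ell .
\end{equation}
Finally, let $\Xi$ be a smooth random variable with $|\Xi|+\|\bd\Xi\|\le Y$. Formula \eqref{eq:ibp1} on $I(s)$ yields
\begin{equation}\label{eq:M4}
\big|\EE[\Xi\,\bd^W_sF]\big|\le CM(s)\|Y\|_{L^2(\QQ)}+Ce^{-\La}\|Y\|_{L^4(\PP)} .
\end{equation}

\subsection{Second order estimates}

For a bounded interval $J\subset\R$ set
\[
T_J=\iint_{[0,1]^2}\Gamma(s,t)\,\dot\psi_J(s)\dot\psi_J(t)\,ds\,dt=\EQ|\beta_J|^2-d\|\psi_J\|^2 .
\]
The next lemma says that $\Delta$ and $T_J$ are almost nonnegative. For $J=[s,s+r]\subset[0,1]$ and $\bar r=\max(r,\ell)$, the error is measured by
\[
\crr_J=K_r^2\,r^{2H}M(s)^2+r^HM(s)\,\bar z_J+(r/\bar r)^{2H}\bar z_J^2 .
\]

\begin{lemma}\label{lem:second}
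Let $J=[s,t]\subset[0,1]$ and $r=t-s$.

\smallskip\noindent
\emph{(i)} If $r\le\ell$ and $J\subset I\subset[0,1]$ with $\ell\le|I|\le2\ell$, then
\[
-\Delta(s,t)\preceq\crr_J,\qquad\Delta(s,t)\preceq\crr_J+r^{2H}\EQ[|\pi_I|^2z_J^2].
\]

\noindent
\emph{(ii)} If $r\ge\ell$ and $0<\kappa\le\delta$, then
\begin{align*}
T_J&\ge\tfrac12\EQ[|\beta_J|^2;\,\bar b_J\ge2\kappa]-C\crr_J-Cr^{-2H}\QQ(\bar b_J>\kappa),\\
T_J&\le C\kappa^2M(s)^2+C\crr_J+Cr^{-4H}\EQ[\bar b_J^2;\,\bar b_J>\kappa].
\end{align*}
In particular $T_J\ge-C\crr_J$.
\end{lemma}

\begin{proof}
Let $\tilde b=\min(1,b_J+r/\bar r)$, so that $\tilde b\le2\bar r^{-H}b_J$. Use $b_J\le r^H(K_r+z_J)$ and separate the cases $z_J\le K_r$ and $z_J>K_r$. With \eqref{eq:M2} and $\bar r^{-H}\le CM(s)$, we get
\begin{equation}\label{eq:err}
\EQ\big[|\pi_I|\,b_J\tilde b+\bar r^{-2H}b_J^2\big]\le C\crr_J ,
\end{equation}
where $I=J$ in case (ii).

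(i) The middle term of \eqref{eq:exp2} is bounded by \eqref{eq:M3}. In the other two we insert $\chi_I^2$, at a cost $O(r^{2H})$. Writing $I=[t_0,t_1]$ and $g_s=g\circ\Phi_{st_1}$, they become $\sum_i\nabla^2g(\xi_i,\xi_i)+\nabla g\cdot\zeta$. Since $|e_I|_J\le Cr/\ell$, (F2) and \eqref{eq:Z} give
\[
|\xi_i|\le Cb_J,\qquad|\partial\xi_i|+|\partial^2\xi_i|\le C\tilde b,\qquad|\zeta|\le Cb_J^2,\qquad|\partial\zeta|\le Cb_J\tilde b .
\]
By Lemma \ref{lem:ibp} and \eqref{eq:err}, their expectation is $\sum_i\EQ[(\pi_I\cdot\hat\xi_i)^2]+O(\crr_J)$. This sum of squares lies between $0$ and $C\EQ[|\pi_I|^2b_J^2]$, which proves (i).

(ii) Let $\nabla_i$ be the derivative along $\psi_J$ in the $i$-th coordinate, so that $T_J=\sum_i\EE[\nabla_i^2F]$. Evaluate $\chi$ and $\bar\chi$ at $\bar b_J/\kappa$. Their derivatives of order $l\in\{1,2\}$ along $e_J$ and $\psi_J$ are $O(\kappa^{-l})$. These derivatives vanish unless $\kappa<\bar b_J<2\kappa$, in which case $\kappa\ge r^H/2$.

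We have $\nabla_i^2F=\nabla^2g(\xi,\xi)+\nabla g\cdot\zeta$, with $\xi=\nabla_iX_t$ and $\zeta=\nabla_i^2X_t$. On $\{b_J\le1\}$, the kernels $\bd^i_vX_t$ and $\bd^i_v\bd^i_{v'}X_t$ are constant in $v,v'\in J$ up to $O(b_J)$. As $\int\dot\psi_J=0$, we get $|\xi|+|\zeta|\le Cb_J$. Apply Lemma \ref{lem:ibp} to $\chi\xi$ and $\chi^2\zeta$, with $Y_0=C\min(b_J,1)$ and $Y_1=C$. By \eqref{eq:err},
\[
-C\crr_J\le\EE[\chi^2\nabla_i^2F]\le C\kappa^2M(s)^2+C\crr_J .
\]
In the remaining part we integrate by parts twice along $\psi_J$:
\[
\EE[\bar\chi^2\nabla_i^2F]=\EQ\big[(\bar\chi\beta_J^i-2\nabla_i\bar\chi)^2\big]+O\big(r^{-2H}\QQ(\bar b_J>\kappa)\big).
\]
The two inequalities follow. For the last claim take $\kappa=\delta$. Then $r^{-2H}\QQ(\bar b_J>\delta)\le C(K_r^2+\bar z_J^2)\le C\crr_J$, because $r^{2H}M^2\ge c$.
\end{proof}

\section{Estimates of Li--Yau type}\label{sec:LY}

We keep the setting \eqref{eq:f} and write $u'=u'(1)=\int f\,\partial_tp$.

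\subsection{The time derivative as an energy}

We divide the intervals $J$ which meet $[0,1]$ into four classes:
\begin{itemize}
\item[(a)] $J\subset[0,1]$ and $|J|<\ell$;
\item[(b)] $J\subset[0,1]$ and $\ell\le|J|\le\La^{-1/2}$;
\item[(c)] the other intervals with $\La^{-4}\le|J|\le\La^4$;
\item[(d)] the remaining ones, which all contain $0$ or $1$.
\end{itemize}
Given $K\in[K_\ell,\La^{H/4}]$, we call an interval of class (b) or (c) \emph{excited} if $|\beta_J|\ge4K|J|^{-H}$. We set $\mathcal E=\int_{J\text{ excited}}|\beta_J|^2dJ$.

\begin{proposition}\label{prop:energy}
With $\ep_0=2H-\frac12$, we have
\[
u'\preceq\La,\qquad\EQ\mathcal E\preceq(u')_++\La^{1-\ep_0}+\La_0^2/\La+\La_0/K^2 .
\]
\end{proposition}

\begin{proof}
Extend $\Gamma$ by zero to $\R^2$ and define $\Delta$ accordingly. For $w=1$, the first two terms of \eqref{eq:ward} add up to $\frac{Ha_H}2\iint_{\R^2}\Delta(s,t)|t-s|^{2H-2}$. On the other hand $T_J=-\frac12\iint\Delta\,\dot\psi_J\otimes\dot\psi_J$. By scaling, $\int\dot\psi_J(s)\dot\psi_J(t)\,dJ$ converges absolutely and equals $-c|t-s|^{2H-2}$. Here $c>0$, as one sees by replacing $\Gamma$ with a kernel $\varphi\otimes\varphi$. Fubini's theorem, justified by \eqref{eq:soft}, gives
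\[
u'=c\int T_J\,dJ+\int_0^1\EE[\bd_s^0F]\,ds
\]
for some $c>0$. By \eqref{eq:M4}, the last term is $\preceq\sqrt\La$ in absolute value.

From \eqref{eq:z} and $\int M^2\preceq\La$ we get
\[
r^{2H-1}\int_0^{1-r}\crr_{[s,s+r]}\,ds\preceq\La\big(K_r^2r^{4H-1}+r^{3H-1/2}+r^{2H}\big).
\]
Hence the integral of $\crr_J$ over the classes (a) and (b) is $\preceq\La^{1-\ep_0}$.

\emph{Class (a).} The integral of $|T_J|$ is at most $C\iint|\Delta||t-s|^{2H-2}$, taken over $s,t\in[0,1]$ with $|t-s|\le\ell$. We apply Lemma \ref{lem:second}(i), choosing $I$ with endpoints in $\ell\mathbb Z$. By \eqref{eq:conc}, the maximum of $|\pi_I|^2$ over these intervals has $L^2(\QQ)$ norm $\preceq\ell^{-2H}\La_0$. By \eqref{eq:z}, the class contributes $\preceq\La^{1-\ep_0}+\ell^{2H}\La_0^2$ in absolute value.

\emph{Class (b).} We apply Lemma \ref{lem:second}(ii) with $\kappa=2Kr^H\le\delta$. On $\{\bar b_J>\kappa\}$ we have $z_J\ge K$ and $\bar b_J\le2r^Hz_J$. By \eqref{eq:z}, the lower bound yields half the contribution of this class to $\EQ\mathcal E$, up to an error $\preceq\La^{1-\ep_0}+\La_0/K^2$. With $K=K_\ell$, the upper bound shows that the class contributes $\preceq\La$.

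\emph{Class (c).} Here $\int\|\psi_J\|^2dJ\le C\sqrt\La$, so the contribution is $\EQ\int|\beta_J|^2dJ+O(\sqrt\La)$. It is at most $C\La$, by \eqref{eq:conc} and Calder\'on's formula.

\emph{Class (d).} We have $|T_J|\le C\La^2\min(1,r^{-2})$, and the measure of these intervals is at most $Cr^{2H-1}dr$. The contribution is $O(1)$.
\end{proof}

\subsection{The momentum at the terminal time}

In this subsection and the next we take $\La_0=\La$. So far we only know that $M^2\preceq\La$ on average. The following pointwise bound is the center of the paper.

\begin{proposition}\label{prop:key}
We have $M(1)^2\preceq\La$.
\end{proposition}

\begin{proof}
Let $\eta=1/\log\La$ and
\[
w(s)=(1-s)^{\eta-2H},\qquad G=\int_0^1(1-s)^{\eta-1}\fg(s)\,ds<\infty .
\]
Since $M(1)^2\le\ell^{-\eta}G\le CG$, it suffices to bound $G$. We apply \eqref{eq:ward} with this weight.

\smallskip\noindent
\textit{Step 1: Positivity.} The weight is increasing, and $\bar w_{s1}=w(s)/(1-2H+\eta)$. Hence $\mathcal U(s)\ge\eta(1-s)^{\eta-1}$ and $\int\mathcal U\le C$. So $\int\mathcal U(s)\Gamma(s,s)ds\ge\eta G-C\La$. By \eqref{eq:M4}, the drift term is bounded by $C\int wM\preceq\int w\fg$. Together with $u'\preceq\La$, this gives
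\begin{equation}\label{eq:G1}
G\preceq\La+\int w\fg+\Big(\iint\ck\Delta\Big)_- ,
\end{equation}
where $a_-=\max(-a,0)$. The weight is also convex, so $2\bar w_{st}\le w(s)+w(t)$. It follows that
\[
\ck(s,t)\ge2Hw(s)(t-s)^{2H-2}\ge\ck_0(s,t):=c_H\int_0^s\!\!\int_t^1w(\sigma)(\tau-\sigma)^{2H-4}d\tau\,d\sigma ,
\]
with $c_H=2H(2-2H)(3-2H)$.

\smallskip\noindent
\textit{Step 2: Reduction to $\ck_0$.} Let $r=t-s$. The integral of $\ck$ over $\{r\ge(1-s)/2\}$ is at most $C\int(1-s)^{\eta-1}ds=C/\eta$. For $r<(1-s)/2$ we have
\[
\ck=2Hw(s)r^{2H-2}\Big(1+O\Big(\frac r{1-s}\Big)\Big).
\]
In $\ck_0$, use $0\le w(s)-w(\sigma)\le w(s)\frac{s-\sigma}{1-s}$ and extend the integral to $\sigma<0$ and $\tau>1$. We obtain
\[
0\le\ck-\ck_0\le Cw(s)\Big(\frac{r^{2H-1}}{1-s}+t^{2H-2}\Big)\qquad\text{for }r<\frac{1-s}2 .
\]
Thus $\iint(\ck-\ck_0)\le C/\eta$. Since $\Delta\ge-C\La$, we may replace $\ck$ by $\ck_0$ in \eqref{eq:G1}.

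\smallskip\noindent
\textit{Step 3: A recursion on scales.} Let $\mathcal V_J=|J|^{-2}\iint_{s<t\text{ in }J}\Delta$. This is the average of $\Gamma$ over the diagonal of $J^2$ minus its average over $J^2$. Therefore
\[
\mathcal V_J=\tfrac12(\mathcal V_{J_-}+\mathcal V_{J_+})+\tfrac14T_J .
\]
Put
\[
\mathcal W(r)=\int_0^{1-r}w(s)(\mathcal V_{[s,s+r]})_-\,ds,\qquad\mathcal S(r)=\int_0^{1-r}w(s)\,\crr_{[s,s+r]}\,ds .
\]
By Fubini's theorem, $(\iint\ck_0\Delta)_-\le c_H\int_0^1r^{2H-2}\mathcal W(r)\,dr$, and this integral is finite by \eqref{eq:soft}. As $w$ is increasing, Lemma \ref{lem:second} gives
\[
\int_0^\ell r^{2H-2}\mathcal W\preceq\int_0^\ell r^{2H-2}\mathcal S,\qquad\mathcal W(r)\le\mathcal W(r/2)+C\mathcal S(r)\quad(r\ge\ell).
\]
Integrate the second inequality against $r^{2H-2}$. The term $\mathcal W(r/2)$ produces a factor $2^{2H-1}<1$ and is absorbed. Hence
\[
\Big(\iint\ck_0\Delta\Big)_-\preceq\int_0^1r^{2H-2}\mathcal S(r)\,dr .
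\]

\smallskip\noindent
\textit{Step 4: Conclusion.} For $s\le1-r$ we have $w(s)\le r^{\eta-2H}$ and $w(s)^2\le r^{1-4H}(1-s)^{\eta-1}$. By \eqref{eq:z}, \eqref{eq:M1} and the Cauchy--Schwarz inequality,
\[
r^{2H-1}\mathcal S(r)\preceq K_r^2r^{4H-1}\int w\fg+r^H\sqrt{G\La}+r^\eta\La .
\]
We integrate against $dr/r$, which is possible since $4H>1$. H\"older's inequality and $\int\fg\le C\La$ give $\int w\fg\le CG^{2H}\La^{1-2H}$. Thus
\[
G\preceq\La+G^{2H}\La^{1-2H}+\sqrt{G\La},
\]
and so $G\preceq\La$.
\end{proof}

\subsection{The current}

We first show that, under $\QQ$, the driving path is still small on terminal intervals of length up to about $\La^{-1/(4H)}$. This length is much larger than $\ell$.

\begin{lemma}\label{lem:last}
For $0<r\le1$ we have $\EQ[\min(b_{[1-r,1]}^2,1)]\preceq r^{2H}+\La r^{4H}$.
\end{lemma}

\begin{proof}
\textit{Step 1: A localized bound.} Let $J\subset[0,1]$ have length $r$, and let $I$ be its $\bar r$-neighborhood in $[0,1]$. We claim that
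\begin{equation}\label{eq:loc}
\EQ[b_J^2\chi_I^2]\preceq(r\bar r)^{2H}M(s)^2\qquad\text{for every }s\in J .
\end{equation}
Put $\vartheta=b_J\chi_I^2$, $h=\bd b_J$ and $\nu=\|b_J\chi_I\|_{L^2(\QQ)}$. Lemma \ref{lem:b} gives $\|h\|\le Cr^H$, $|h|_I\le C(r\bar r)^H$, and
\[
\nu^2-Cr^{2H}\le\EE[F\vartheta\,\cn b_J]=\EQ[\bd_h\vartheta]+\EE[\vartheta\,\bd_hF].
\]
The first term on the right is at most $Cr^{2H}+C(r\bar r)^H\nu$.

In the second term, the part of $\bd_hF$ coming from $I$ has the form $\nabla g\cdot\xi$, with $|\xi|\le C|h|_I$ on the support of $\chi_I$. Lemma \ref{lem:b} gives $\|\partial h\|\le C(r/\bar r)^H$ and $|\partial b_J|\le C\bar r^{-H}b_J$. Hence $|\partial(\vartheta\xi)|\le Cr^Hb_J\chi_I$. By \eqref{eq:ibp1} and \eqref{eq:M2}, this part contributes at most $C(r\bar r)^HM(s)\nu$.

For $v\in[0,1]\setminus I$, the reproducing property shows that $\dot h_v^i$ is the derivative of $b_J$ along the path $\phi_v(t)=\partial_v\EE[B^i_vB^i_t]$, $t\in J$, in the $i$-th coordinate. We have
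\[
|\phi_v|_J\le Cr\,\mathrm{dist}(v,J)^{2H-2}\le C(r/\bar r)\,\varpi_{\bar r}(|v-s|).
\]
Apply \eqref{eq:M4} at time $v$, with $\Xi=\vartheta\dot h^i_v$ and $Y=Cb_J\chi_I|\phi_v|_J$. Integrate in $v$ using \eqref{eq:M1}. This part contributes $\preceq(r\bar r)^HM(s)\nu+r^{2H}$. Since $\bar r^HM(s)\ge c$, we obtain \eqref{eq:loc}.

\smallskip\noindent
\textit{Step 2: Removing the cutoff.} For $r\le\ell$, the lemma follows from \eqref{eq:loc}, \eqref{eq:ell} and Proposition \ref{prop:key}. For $r\ge\ell$, it suffices by \eqref{eq:loc} and monotonicity of $b$ to show that $\QQ(b_{[1-r,1]}>\delta)\preceq\La r^{4H}$ for dyadic $r$.

Call $J\in\mathcal D_\rho$, $J\subset[0,1]$, \emph{bad} if $b_J>\delta/C_1$. Let $J$ be bad, with $\rho>\ell$, and let $I$ be its $\rho$-neighborhood in $[0,1]$. Either $\chi_I=1$, or by \eqref{eq:cover} the interval $I$ contains a bad member of $\mathcal D_{\rho/2}$. Iterate this alternative, starting from $[1-r,1]$. All intervals met lie in $[1-3r,1]$. By \eqref{eq:ell}, the $\QQ$-probability of reaching length $\ell$ is at most $e^{-\La}$. Otherwise we stop at an interval with $b_J\chi_I>\delta/C_1$. By \eqref{eq:loc} and \eqref{eq:M1}, this has probability
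\[
\preceq\sum_{\rho\le r\text{ dyadic}}\rho^{4H-1}\int_{(1-3r)_+}^1M^2\preceq r^{4H}M(1)^2\preceq\La r^{4H}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:current}
We have $|\mathcal J_i(f)|\preceq\La^{1/(4H)}$.
\end{proposition}

\begin{proof}
Let $J=[s,1]$ and $r=1-s$. We show that
\begin{equation}\label{eq:incr}
\big|\EE[\bd^i_1F-\bd^i_sF]\big|\preceq(M(s)+\sqrt\La)\min(1,\sqrt\La\,r^{2H}).
\end{equation}
The bound with $1$ in the minimum follows from \eqref{eq:M4} and Proposition \ref{prop:key}.

Let $r\ge\ell$. Then $\|\min(b_J,1)\|_{L^2(\QQ)}\preceq\sqrt\La\,r^{2H}$ by Lemma \ref{lem:last}. Split the expectation using $\chi_J$. The part with $1-\chi_J$ is bounded by \eqref{eq:M4}, with $Y=C\mathbf 1_{\{b_J>\delta\}}$. The other part is $\EE[\chi_J\nabla g_s\cdot Z_i]$. By \eqref{eq:ibp1} on $J$, it is bounded by $CM(1)\|\min(b_J,1)\|_{L^2(\QQ)}+C\preceq\La r^{2H}$.

Let $r\le\ell$. The first term of \eqref{eq:exp1} is bounded by \eqref{eq:M3}. For the second we use \eqref{eq:ibp1} on $I=[1-\ell,1]$, as in Lemma \ref{lem:second}(i). This gives the bound
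\[
C\,\EQ\big[(|\pi_I|+\sqrt\La)\min(b_J^2,1)\big]+Cr^{2H}.
\]
Since $\PP(|\pi_I|>C\La)\le e^{-10\La}$, Lemma \ref{lem:last} shows that this is $\preceq\La r^{2H}$. Thus \eqref{eq:incr} holds.

By \eqref{eq:M1}, the average of $M$ over any interval $[1-r,1]$ is $\preceq\sqrt\La$. Therefore
\[
|\mathcal J_i(f)|\preceq\sqrt\La\sum_{r\le1\text{ dyadic}}r^{2H-1}\min(1,\sqrt\La\,r^{2H})\le C\La^{1/(4H)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:LY}}

Choose $C_0\ge e^3\sup p$. By the bounds following \eqref{eq:j}, we may assume that $L=\log(C_0/p(y))$ is large.

\smallskip\noindent
\textit{Step 1: The upper bounds.} Let $f$ be a smooth bump of radius $e^{-2L}$ around $y$, normalized by $\int fp=1$. It satisfies \eqref{eq:f} with $\La_0=CL$. For any function $q$ with bounded gradient,
\[
q(y)/p(y)=(1+o(1))\int fq+o(1)\qquad\text{as }L\to\infty .
\]
Take $\La=\La_0$. Propositions \ref{prop:energy} and \ref{prop:current} give the upper bounds on $\partial_tp$ and $|j|$. The bound on $\nabla p$ follows from Proposition \ref{prop:key} and \eqref{eq:M4}, with $s=1$, $\Xi=1$ and $W$ constant.

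It remains to prove that $\La_0\preceq u'$. We do so by showing that a small value of $u'$ would force $p(y)$ to be too large. Fix $\ep>0$ small, depending only on $H$. We now choose
\[
\La=\La_0^{1+2\ep},\qquad K=\La_0^\ep,\qquad r_0\text{ dyadic with }r_0^{-2H}\text{ comparable to }\La_0^{1+\ep},
\]
and we set $\Upsilon=(u')_++\La_0^{1-\ep}$. Proposition \ref{prop:energy} gives $\EQ\mathcal E\preceq\Upsilon$.

\smallskip\noindent
\textit{Step 2: Choice of a path.} On $[0,1]$, split the integral in \eqref{eq:cald} as $B=B'+B''+B'''$. Here $B'$ comes from the excited intervals, $B''$ from the other intervals of the classes (b) and (c), and $B'''$ from the classes (a) and (d). Then $\|B'\|^2\le\mathcal E$, and
\[
|B''_I|\le CK\int_0^\infty\rho^{H-2}\min(\rho,|I|)\,d\rho\le CK|I|^H .
\]
Under $\PP$, the increments of $B'''$ over the dyadic intervals of a given length $r\ge r_0$ form a Gaussian vector. By \eqref{eq:cald}, its covariance is at most $C\ell^{2H}\mathrm{Id}$. Indeed, an interval shorter than $\ell$ contains at most one grid point, those containing a given point have measure $C\ell^{2H}$, and the intervals longer than $\La^4$ contribute $O(\La^{-4})$. As for \eqref{eq:z}, it follows that $\sum_{|I|=r}(\ell^{-H}|B_I'''|-CK_r)_+^2$ has $\QQ$-mean at most $C\La_0$.

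By Markov's inequality we can fix one path $\omega$ such that $|X_1(\omega)-y|\le e^{-2L}$ and
\begin{equation}\label{eq:omega}
\mathcal E\preceq\Upsilon,\qquad\sum_{I\text{ dyadic},\ |I|\ge r_0}\Big(z_I^2+(\ell^{-H}|B_I'''|-CK_{|I|})_+^2\Big)\preceq\La_0 .
\end{equation}
Starting from $[0,1]$, bisect an interval $I$ as long as $|I|>\La_0^{-1/2}$, or as long as both $|I|>r_0$ and $b_I(\omega)>K^2|I|^H$. This produces a partition $\cp$ into $N$ intervals. In the second case $z_I\ge K^2/2$, so $N\preceq\La_0^{1-4\ep}$. Put $\sigma_I=\max(b_I(\omega),K^2|I|^H)$ for $I\in\cp$. By \eqref{eq:omega}, $\max_I\sigma_I\to0$ as $L\to\infty$.

\smallskip\noindent
\textit{Step 3: The cost of following this path.} Let $\mathsf Ph=\sum_{I\in\cp}h_Ie_I$ be the linear interpolation of a path $h$ along $\cp$. Let $\mathcal T$ be the set of the $2N-1$ intervals met in the bisection. Then
\[
\mathsf Ph=h_{[0,1]}e_{[0,1]}+\frac12\sum_{I\in\mathcal T\setminus\cp}(h_{I_-}-h_{I_+})\psi_I .
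\]
Applying \eqref{eq:bessel} on each of the $O(\log\La)$ scales, we get
\begin{equation}\label{eq:interp}
\|\mathsf Ph\|^2\preceq\sum_{I\in\mathcal T}|I|^{-2H}|h_I|^2 .
\end{equation}
For $B'$, $B''$ and $B'''$ the right hand side is respectively $\preceq\mathcal E$, $\preceq K^2N$ and $\preceq N+(\ell/r_0)^{2H}\La_0$. Hence $\|\mathsf P\omega\|^2\preceq\Upsilon$.

Next let $|c_I|\le C\sigma_I^2$. Consider the $N'\le\min(N,1/r)$ intervals of $\cp$ of length $r$ with $\sigma_I=K^2r^H$. By \eqref{eq:riesz}, they contribute at most $CK^4r^H(N')^{1-H}\le CK^4N^{1-2H}$ to $\|\sum c_Ie_I\|$. The intervals with $\sigma_I>K^2|I|^H$ have length $r_0$, and contribute at most $Cr_0^H\sum z_I^2\preceq\La_0^{(1-\ep)/2}$. Since $1-2H<\frac12$ and $\ep$ is small, we conclude that
\begin{equation}\label{eq:cost}
\Big\|\sum_{I\in\cp}v_Ie_I\Big\|^2\preceq\Upsilon\qquad\text{whenever }|v_I-\omega_I|\le C\sigma_I^2\text{ for all }I\in\cp .
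\end{equation}

\smallskip\noindent
\textit{Step 4: A lower bound for $p(y)$.} We use a chaining argument in the spirit of \cite{KH}. Regard $\omega$ and $\cp$ as deterministic and work under $\PP$. Let $B^\perp$ be the component of $B$ orthogonal to the range of $\mathsf P$. The path $B-\mathsf PB=B^\perp-\mathsf PB^\perp$ is a function of $B^\perp$, and $b_I(B-\mathsf PB)\le Cb_I(B)$ for $I\in\cp$. Using also \eqref{eq:interp}, we see that with probability at least $\frac12$,
\[
\|\mathsf PB^\perp\|^2\preceq N\qquad\text{and}\qquad b_I(B-\mathsf PB)\le\sigma_I\quad\text{for all }I\in\cp .
\]
Condition on such a value of $B^\perp$. Then $\mathsf PB$ is a standard Gaussian vector in the range of $\mathsf P$, centered at $\mathsf PB^\perp$. Moreover $|v_I|\le\|\sum_J v_Je_J\|$. By \eqref{eq:cost}, the conditional density of $v=(B_I)_{I\in\cp}$ is at least $e^{-\Upsilon'}$ on the set appearing there, for some $\Upsilon'\preceq\Upsilon$.

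Across $I\in\cp$ the solution moves from $\xi$ to a point $\Psi_I(\xi,v_I)$. By (F2), for $|v_I|\le C\sigma_I$,
\[
\Psi_I(\xi,v_I)=\xi+V(\xi)v_I+O(\sigma_I^2),\qquad\partial_{v_I}\Psi_I=V(\xi)+O(\sigma_I).
\]
Let $x_I,x_I'$ be the values of $X(\omega)$ at the two ends of $I$, the very last value being replaced by $y$. They satisfy $x_I'=x_I+V(x_I)\omega_I+O(\sigma_I^2)$. Note that $\ell\le\sigma_I^2$. Let $|\xi-x_I|\le\ell$ and $\rho\le\ell$. By ellipticity and the implicit function theorem, the set
\[
\{v_I:\ |v_I-\omega_I|\le C\sigma_I^2,\ |\Psi_I(\xi,v_I)-x_I'|\le\rho\}
\]
has Lebesgue measure at least $c\rho^n\ell^{d-n}$. We use this with $\rho=\ell$ on all intervals but the last, where we let $\rho\to0$. By Fubini's theorem,
\[
p(y)\ge(c\ell^d)^Ne^{-\Upsilon'} .
\]
Hence $\La_0\preceq\Upsilon=(u')_++\La_0^{1-\ep}$. For large $L$ this gives $\La_0\preceq u'$, which is the lower bound in \eqref{eq:LYt}. \qed

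\section{Isoperimetric and Poincar\'e inequalities}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
\textit{Step 1: A weighted inequality.} View $L$ as a function on $\R^n$, and put
\[
\Omega(L)=L^{-\frac1{4H}}(\log L)^{-A},\qquad\Theta(L)=L^{1-\frac1{4H}}(\log L)^{-2A}.
\]
Theorem \ref{thm:LY} gives
\[
\Omega(L)\,\partial_tp\ge(c\,\Theta(L)-C)\,p,\qquad\big(\Omega(L)+|\nabla\Omega(L)|\big)|j|\le Cp .
\]
Multiply \eqref{eq:j} by $f\,\Omega(L)$, where $f\ge0$ is Lipschitz with compact support, and integrate by parts:
\begin{equation}\label{eq:U}
\int f\,\Theta(L)\,d\mu\le C\int|\nabla f|\,d\mu+C\int f\,d\mu .
\end{equation}
By truncation this extends to all Lipschitz $f\ge0$.

\smallskip\noindent
\textit{Step 2: Cheeger's inequality.} By the upper bound in (F1), $\Theta(L)$ exceeds twice the constant in \eqref{eq:U} outside a ball $\mathcal B$ of fixed radius centered at $x$. On this ball $c\le p\le C$. To see that $c$ is uniform, translate $x$ to $0$. The vector fields obeying our bounds then form a compact set for local smooth convergence. The densities are equicontinuous, so they depend continuously on the vector fields, and each of them is positive.

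Apply \eqref{eq:U} to $|f-a|$, where $a$ is the Lebesgue average of $f$ over $\mathcal B$. With the Euclidean Poincar\'e inequality on $\mathcal B$, we get
\begin{equation}\label{eq:cheeger}
\int|f-a|\,d\mu\le C\int|\nabla f|\,d\mu+C\int_{\mathcal B}|f-a|\,dy\le C\int|\nabla f|\,d\mu .
\end{equation}

\smallskip\noindent
\textit{Step 3: Small sets.} We may assume that $\mu^+(E)<\infty$. Let $f_h=(1-\mathrm{dist}(\cdot,E)/h)_+$. For small $h$, one of the functions $f=f_h$ and $f=1-f_h$ satisfies
\[
\int f\,d\mu\ge v/2,\qquad\mu(f>0)\le2v,\qquad\int|\nabla f|\,d\mu\le h^{-1}\mu(E^h\setminus E).
\]
Inequality \eqref{eq:cheeger} gives $\mu^+(E)\ge cv$, so we may also assume that $v$ is small. Put $L_0=\frac14\log(1/v)$. If $\int_{\{L\ge L_0\}}f\,d\mu\ge v/4$, then \eqref{eq:U} gives $\int|\nabla f|\,d\mu\ge cv\,\Theta(L_0)$.

Otherwise let $\varphi=fp\,\min(1,(L_0+1-L)_+)$. Then $\int\varphi\ge v/4$. Since $p\ge cv^{1/4}$ on $\{\varphi>0\}$, this set has Lebesgue measure at most $Cv^{3/4}$. The Euclidean $L^1$ Sobolev inequality and \eqref{eq:LYx} give
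\[
cv^{1-\frac3{4n}}\le\int|\nabla\varphi|\le\int|\nabla f|\,d\mu+CvL_0 ,
\]
which is a stronger bound. Letting $h\to0$ proves \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We follow the classical argument of Cheeger and Maz'ya. Let $g\ge0$ be Lipschitz with $\mu(g>0)\le v\le\frac12$. Apply \eqref{eq:iso} and the coarea inequality to $g^2$, and then the Cauchy--Schwarz inequality. For $0<\theta<2-\frac1{2H}$ we get
\[
\log^\theta(1/v)\int g^2d\mu\le C_\theta\int|\nabla g|^2d\mu .
\]
Taking for $g$ the positive and negative parts of $f$ minus a median gives the Poincar\'e inequality. If $\int f^2d\mu=1$, take $g=\min((|f|-2^k)_+,2^k)$ and $v=4^{-k}$, and sum over $k\ge1$:
\[
\sum_{k\ge1}k^\theta4^k\mu(|f|\ge2^{k+1})\le C_\theta\int|\nabla f|^2d\mu .
\]
This implies \eqref{eq:fsob}.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

In order to cross the origin, the solution of \eqref{eq:boug} needs $B^1$ to reach a level close to $R$. Since $H<\frac12$, the path $B^1$ then falls back by about $Rs^{2H}$ in time $s$. The first vector field changes sign at the origin, so this fall carries the solution further, at no cost and with speed about $R^{1/(2H)}$. We now make this precise.

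\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textit{Step 1: The explicit solution.} Write $W=B^1$. By the chain rule,
\[
\sinh X_t=e^{-W_t}(Y_t-\sinh R),\qquad Y_t=\int_0^te^{W_s}dB^2_s .
\]
Given $W$, the increment $Y_t-Y_s$ is a centered Gaussian variable with variance
\[
\Sigma_{st}^2=\frac{a_H}2\iint_{\R^2}(\varphi_v-\varphi_{v'})^2|v-v'|^{2H-2}dv\,dv',\qquad\varphi=e^W\mathbf 1_{[s,t]} .
\]
Let $\mathcal G_0$ be the event that the $\ga$-H\"older norm of $W$ on $[0,2]$ is at most $CR$, where $C$ is such that $\PP(\mathcal G_0^c)\le e^{-R^2}$. Recall that $\ga>\frac14$, and note that $\Sigma_{0t}^2\ge c\int_0^te^{2W}$ for $t\le2$. For large $R$ we therefore have on $\mathcal G_0$
\begin{equation}\label{eq:Sigma}
\Sigma_{st}\le CR\max_{[s,t]}e^W\quad(0\le s<t\le2),\qquad\Sigma_{0t}\ge R^{-2}\max_{[0,t]}e^W\quad(1\le t\le2).
\end{equation}

Set $y_0=\log^4R$, and define $\ep$ by $R\ep^{2H}=\log^5R$. Fix a grid of $O(R^4)$ points in $[0,2]$, with mesh at most $R^{-4}$, which contains $1$ and $1\pm\ep$. On $\mathcal G_0$, the oscillation of $W$ between neighboring grid points is at most $1$. For a grid point $\tau\in[\frac12,1]$ write
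\[
W_t=\varrho(t)W_\tau+\tilde W_t,\qquad\varrho(t)=\frac{t^{2H}+\tau^{2H}-|t-\tau|^{2H}}{2\tau^{2H}},
\]
where $\tilde W$ is independent of $W_\tau$. On $[\tau,2]$ the function $\varrho$ is decreasing and at most $1-c(t-\tau)^{2H}$. Let $\mathcal G_\tau$ be the event that $|\tilde W_t-\tilde W_s|\le|t-s|^H\sqrt R\log R$ for all grid points $s,t$. Then $\PP(\mathcal G_\tau^c)\le e^{-cR\log^2R}$. On $\mathcal G_0\cap\mathcal G_\tau\cap\{W_\tau\ge R/2\}$ we have
\begin{equation}\label{eq:fall}
W_t\le W_\tau-c\log^5R\ \text{ for grid points }t\ge\tau+\ep,\qquad\max_{[1,1+\ep]}W\le W_1+\frac{y_0}2 .
\end{equation}

\smallskip\noindent
\textit{Step 2: The probability of crossing.} Take $\tau=1-\ep$. On $\mathcal G_0\cap\mathcal G_\tau\cap\{W_\tau\ge R+2\log R\}$, relations \eqref{eq:Sigma} and \eqref{eq:fall} give $\Sigma_{01}\ge\sinh R+e^{W_1}\sinh y_0$. The conditional probability of $\{X_1>y_0\}$ is then bounded below. As $R^2\ep=o(R)$, we obtain
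\begin{equation}\label{eq:cross}
\PP(X_1>y_0)\ge e^{-R^2/2-CR\log R}.
\end{equation}
Conversely, suppose that $X_1>0$. By \eqref{eq:Sigma}, outside an event of probability $Ce^{-R^2}$, some grid point $\tau\le1$ satisfies $W_\tau\ge R-4\log R$. Hence $\PP(X_1>0)\le e^{-R^2/2+CR\log R}$.

Let $\mathcal G$ be the event that $\mathcal G_0$ holds and that $\mathcal G_\tau\cap\{W_\tau\ge R-4\log R\}$ holds for some grid point $\tau\in[\frac12,1]$. It depends only on $W$. A union bound and independence give
\[
\PP(X_1>0,\ \mathcal G^c)\le e^{-R^2/2-cR\log^2R},
\]
which is negligible compared with \eqref{eq:cross}.

\smallskip\noindent
\textit{Step 3: The rebound.} On $\mathcal G$, outside an event of probability $Ce^{-R^2}$, relations \eqref{eq:Sigma} and \eqref{eq:fall} give
\[
|Y_{1+\ep}-Y_1|\le CR^2e^{W_1+y_0/2}<e^{W_1}\sinh y_0 .
\]
In that case $X_1>y_0$ implies $X_{1+\ep}>0$. Thus $\PP(X_{1+\ep}>0,\ \mathcal G)\ge\frac12\PP(X_1>y_0)$.

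On $\mathcal G$ we also have $e^{W_{1+\ep}}\sinh(y_0+2)\le R^{-2}\Sigma_{0,1+\ep}$. The standard Gaussian tail function satisfies $\bar\Phi(z+R^{-2})\ge\frac12\bar\Phi(z)-e^{-R^2}$ for $z\ge0$. Conditioning on $W$, we get
\begin{equation}\label{eq:rebound}
\PP(X_{1+\ep}>y_0+2)\ge\tfrac15\,\PP(X_1>y_0).
\end{equation}

\smallskip\noindent
\textit{Step 4: Back to time $1$.} Let $f$ be a translate of a fixed smooth function, with $\mathbf 1_{(y_0+2,\infty)}\le f\le\mathbf 1_{(y_0+1,\infty)}$. Put $\La(t)=\log(C/\EE f(X_t))$, with $C$ large. Proposition \ref{prop:energy} and scaling give $-\La'(t)\le C\La(t)\log^C\La(t)$ for $t\in[1,2]$. By \eqref{eq:cross} and \eqref{eq:rebound}, $\La(1+\ep)\le R^2$. Integrating backwards in time, we get $\La(1)\le\La(1+\ep)+C\ep R^2\log^CR$. Hence
\[
\PP(X_1>y_0+1)\ge e^{-k}\,\PP(X_1>y_0)\qquad\text{for an integer }1\le k\le R^{2-\frac1{2H}}\log^CR .
\]
By the mean value theorem, some $z\in[y_0,y_0+1]$ satisfies $p(z)\le k\,\mu((z,\infty))$. In view of Step 2, $E=(z,\infty)$ has the required properties.

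Likewise, some $z'\in[y_0,y_0+1]$ satisfies $\mu((z'+1/k,\infty))\ge e^{-1}\mu((z',\infty))$. Normalize the function $y\mapsto\min(1,k(y-z')_+)$ in $L^2(\mu)$. For this function the left hand side of \eqref{eq:fsob} is at least $cR^{2\theta}$, while the right hand side is at most $C_\theta(1+ek^2)$. If $C_\theta$ does not depend on $R$, this forces $\theta\le2-\frac1{2H}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} H. Airault, P. Malliavin: Int\'egration g\'eom\'etrique sur l'espace de Wiener. {\it Bull. Sci. Math.} {\bf 112} (1988).

\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux, A. Guillin: A simple proof of the Poincar\'e inequality for a large class of probability measures. {\it Electron. Commun. Probab.} {\bf 13} (2008).

\bibitem{BL} D. Bakry, M. Ledoux: L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. {\it Invent. Math.} {\bf 123} (1996).

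\bibitem{BNOT} F. Baudoin, E. Nualart, C. Ouyang, S. Tindel: On probability laws of solutions to differential systems driven by a fractional Brownian motion. {\it Ann. Probab.} {\bf 44} (2016).

\bibitem{BO} F. Baudoin, C. Ouyang: Gradient bounds for solutions of stochastic differential equations driven by fractional Brownian motions. arXiv:1102.4601.

\bibitem{BOT} F. Baudoin, C. Ouyang, S. Tindel: Upper bounds for the density of solutions of stochastic differential equations driven by fractional Brownian motions. arXiv:1104.3884.

\bibitem{BG} H. Boedihardjo, X. Geng: On the lack of Gaussian tail for rough line integrals along fractional Brownian paths. arXiv:2206.12161.

\bibitem{BGW} H. Boedihardjo, X. Geng, S. Wang: Optimal tail estimates for differential equations driven by fractional Brownian motion. arXiv:2610.06152.

\bibitem{Bo} P. Bougerol: Exemples de th\'eor\`emes locaux sur les groupes r\'esolubles. {\it Ann. Inst. H. Poincar\'e Sect. B} {\bf 19} (1983).

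\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer, S. Tindel: Smoothness of the density for solutions to Gaussian rough differential equations. {\it Ann. Probab.} {\bf 43} (2015).

\bibitem{CLL} T. Cass, C. Litterer, T. Lyons: Integrability and tail estimates for Gaussian rough differential equations. {\it Ann. Probab.} {\bf 41} (2013).

\bibitem{FV06} P. Friz, N. Victoir: A variation embedding theorem and applications. {\it J. Funct. Anal.} {\bf 239} (2006).

\bibitem{FV} P. Friz, N. Victoir: {\it Multidimensional Stochastic Processes as Rough Paths.} Cambridge University Press (2010).

\bibitem{GJ} I. Gasteratos, A. Jacquier: Transportation-cost inequalities for non-linear Gaussian functionals. arXiv:2310.05750.

\bibitem{GOT} X. Geng, C. Ouyang, S. Tindel: Precise local estimates for differential equations driven by fractional Brownian motion: elliptic case. arXiv:2007.16178.

\bibitem{HZ} W. Hebisch, B. Zegarli\'nski: Coercive inequalities on metric measure spaces. {\it J. Funct. Anal.} {\bf 258} (2010).

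\bibitem{In} Y. Inahama: Malliavin differentiability of solutions of rough differential equations. {\it J. Funct. Anal.} {\bf 267} (2014).

\bibitem{IKZ} J. Inglis, V. Kontis, B. Zegarli\'nski: From $U$-bounds to isoperimetry with applications to H-type groups. {\it J. Funct. Anal.} {\bf 260} (2011).

\bibitem{KH} A. Kohatsu-Higa: Lower bounds for densities of uniformly elliptic random variables on Wiener space. {\it Probab. Theory Related Fields} {\bf 126} (2003).

\bibitem{LY} P. Li, S.-T. Yau: On the parabolic kernel of the Schr\"odinger operator. {\it Acta Math.} {\bf 156} (1986).

\bibitem{Nu} D. Nualart: {\it The Malliavin Calculus and Related Topics.} Second edition, Springer (2006).

\bibitem{Ri} S. Riedel: Transportation-cost inequalities for diffusions driven by Gaussian processes. arXiv:1403.2585.

\bibitem{Sa} B. Saussereau: Transportation inequalities for stochastic differential equations driven by a fractional Brownian motion. {\it Bernoulli} {\bf 18} (2012).

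\end{thebibliography}
\end{document}
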